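\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{Rational Exponents for General Graphs\\ with a Single Forbidden Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a rational number $r$ \textbf{singly realizable} for a graph $H$ if there is a graph $F$ such that $\ex(n,H,F)$, the largest number of copies of $H$ in an $F$-free graph on $n$ vertices, has order $n^r$. We prove that if $H$ has maximum degree $\Delta\ge1$, then every rational in $\left[v(H)-\frac{e(H)}{\Delta+1},\ v(H)\right]$ is singly realizable for $H$. English and Spiro proved this with $2\Delta^2$ in place of $\Delta+1$ and with a finite family in place of $F$. They conjectured that the right denominator is $\Delta$, which would be best possible. For triangle-free $H$ we obtain their conjectured interval in full, again with a single forbidden graph.
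\end{abstract}

\section{Introduction}
For a graph $H$ and a family of graphs $\mathcal F$, the \textbf{generalized Tur\'an number} $\ex(n,H,\mathcal F)$ is the largest number of copies of $H$ in an $n$-vertex graph with no subgraph in $\mathcal F$. Its general study goes back to Alon and Shikhelman~\cite{AS}. We write $\ex(n,H,F)$ when $\mathcal F=\{F\}$, and we omit $H$ when $H=K_2$.

The rational exponents conjecture of Erd\H{o}s and Simonovits predicts that each rational $r\in[1,2]$ satisfies $\ex(n,F)=\Theta(n^r)$ for some graph $F$. Bukh and Conlon~\cite{BC} proved this with a finite family in place of $F$. The step from a family to one graph took another decade. It was made in 2026 in an AI-generated proof~\cite{AB}, which has been presented by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake, and Yepremyan~\cite{CJ}. Both versions of the problem make sense for every $H$.

\begin{definition}
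A rational $r$ is \textbf{realizable} for $H$ if $\ex(n,H,\mathcal F)=\Theta(n^r)$ for some finite family $\mathcal F$. It is \textbf{singly realizable} for $H$ if $\mathcal F$ can be taken to consist of one graph.
\end{definition}

English, Halfpap, and Krueger~\cite{EHK} determined the realizable exponents of cliques and stars. The first result for arbitrary graphs is due to English and Spiro.

\begin{theorem}[\cite{ES}]\label{thm:ES}
Let $H$ have maximum degree $\Delta\ge 1$. Then all rationals in $\left[v(H)-\frac{e(H)}{2\Delta^2},\ v(H)\right]$ are realizable for $H$.
\end{theorem}

They conjectured that $2\Delta^2$ can be lowered to $\Delta$ \cite[Conjecture 6.3]{ES}, and they confirmed this for trees. Later, van der Beek and Bishnoi~\cite{BB} showed that all rationals in $[v(H)-1,v(H)]$ are realizable whenever $H$ has an edge.

Less is known about single graphs. Janzer, Longbrake, and Yepremyan~\cite{JLY} used complete bipartite graphs to show that every $H$ with an edge has infinitely many singly realizable exponents. Hou and Yang~\cite{HY} showed that every rational $r\ge1$ is singly realizable for some $H$ depending on $r$.

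\section{Main Results}
\subsection{Singly Realizable Exponents}
Our main result strengthens Theorem~\ref{thm:ES} in two ways. The denominator comes within $1$ of its conjectured value, and only one graph is forbidden.

\begin{theorem}\label{thm:main}
Let $H$ have maximum degree $\Delta\ge1$. Then all rationals in
\[\left[v(H)-\frac{e(H)}{\Delta+1},\ v(H)\right]\]
are singly realizable for $H$.
\end{theorem}

For instance, every rational in $[\frac{t+1}{2},t]$ is singly realizable for $K_t$. For $\Delta\ge2$ the denominator cannot be replaced by anything smaller than $\Delta$, even if families are allowed, because no rational in $(1,\Delta)$ is realizable for $K_{1,\Delta}$~\cite{EHK}. In the absence of triangles we reach this limit.

\begin{theorem}\label{thm:trianglefree}
Let $H$ be triangle-free with maximum degree $\Delta\ge1$. Then all rationals in
\[\left[v(H)-\frac{e(H)}{\Delta},\ v(H)\right]\]
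are singly realizable for $H$.
\end{theorem}

A graph containing a triangle has at least $\Delta+1$ edges. The two theorems therefore give the single-graph form of the result of~\cite{BB}.

\begin{corollary}
If $H$ has an edge, then all rationals in $[v(H)-1,v(H)]$ are singly realizable for $H$.
\end{corollary}

The proof of Theorem~\ref{thm:trianglefree} uses the solution of the rational exponents conjecture, while the proof of Theorem~\ref{thm:main} does not.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and constructs the forbidden graphs for Theorem~\ref{thm:main}. That theorem is proved in Section~\ref{sec:general}, and Theorem~\ref{thm:trianglefree} is proved independently in Section~\ref{sec:trianglefree}. Section~\ref{sec:concluding} describes what we leave open.

\section{Preliminaries}\label{sec:prelim}
All logarithms are base $2$. A \textbf{monomorphism} is an injective homomorphism, and $\mon(H,G)$ is the number of monomorphisms from $H$ to $G$. Up to a factor depending on $H$, this is the number of copies of $H$ in $G$.

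For a collection $\Phi$ of monomorphisms and $S\sub V(H)$, let $\Phi_S$ be the set of their restrictions to $S$. We view $\Phi_x$ as a set of vertices of $G$, and we call $\Phi$ \textbf{canonical} if the sets $\Phi_x$ with $x\in V(H)$ are pairwise disjoint. In that case $\Phi_{xy}$ is a bipartite subgraph of $G$ for each edge $xy$ of $H$. A random partition of $V(G)$ shows that there is always a canonical collection of size at least $v(H)^{-v(H)}\mon(H,G)$.

We need the following form of the Erd\H{o}s--Rado sunflower lemma.

\begin{lemma}[{\cite[Lemma 5.6]{ES}}]\label{lem:sunflower}
For every graph $P$ and every $k\ge2$ there is a constant $C$ such that any $C$ distinct monomorphisms from $P$ to a graph include a \textbf{$k$-sunflower}: $k$ maps which agree on some set $R\subsetneq V(P)$ and which send $V(P)\sm R$ to pairwise disjoint sets.
\end{lemma}

\begin{definition}
A \textbf{rooted graph} is a graph $F$ with a set $R\subsetneq V(F)$ of \textbf{roots}. Its \textbf{density} is the largest $d$ such that every $S\sub V(F)\sm R$ meets at least $d|S|$ edges. Its \textbf{power} $F^q$ is the single graph formed by $q$ copies of $F$ which agree on $R$ and are otherwise disjoint.
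\end{definition}

All of our lower bounds come from random polynomial graphs, through a special case of a result of Spiro.

\begin{theorem}[{\cite[Proposition 2.1]{Sp}}]\label{thm:lower}
Let $d>0$ be rational and let $F$ be a rooted graph of density at least $d$. For every $H$ and all sufficiently large $q$, we have $\ex(n,H,F^q)=\Omega(n^{v(H)-e(H)/d})$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 1.3]{BC}}]\label{lem:BC}
For all integers $b>a\ge1$ there is a rooted tree of density $b/a$ with $b$ edges and $a$ unrooted vertices, all of whose roots are leaves.
\end{lemma}

We subdivide these trees, an operation used by Kang, Kim, and Liu~\cite{KKL}, and then add further roots.

\begin{definition}\label{def:tree}
Let $d>2$ be a rational which is not an integer, and put $s=\lfloor d\rfloor$ and $\theta=d-s$. Let $T_0$ be a tree from Lemma~\ref{lem:BC} with $b/a=(1+\theta)/(1-\theta)$, and let $Y$ be its set of unrooted vertices. Subdivide each edge of $T_0$ once, and let $X$ be the set of new vertices, which are unrooted. Finally, attach $s-1$ new leaves to each vertex of $X\cup Y$ and make them roots. We denote the resulting rooted tree by $T=T_d$.

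Let $I$ be the tree $T[X\cup Y]$. For $v\in V(I)$, let $\ell(v)$ be the number of roots adjacent to $v$.
\end{definition}

Thus $\ell(v)\in\{s-1,s\}$ for all $v$, and $\ell(v)=s$ only if $v\in X$ is a leaf of $I$.

\begin{lemma}\label{lem:tree}
The tree $T$ has density at least $d$, and each subtree $P$ of $I$ satisfies
\[\sum_{v\in V(P)}(\ell(v)+1-d)\le 1.\]
\end{lemma}
\begin{proof}
Let $S\sub V(I)$, and put $x=|S\cap X|$ and $y=|S\cap Y|$. Let $f$ count the edges of $T_0$ which have an endpoint or their subdividing vertex in $S$. Then $f\ge x$ and $(1-\theta)f\ge(1+\theta)y$. The set $S$ meets at least
\[f+x\ge(1+\theta)y+\theta x+x=(1+\theta)|S|\]
edges of the subdivision of $T_0$, and it meets $(s-1)|S|$ other edges. This proves the first assertion.

Next, $e(T)=2b+(s-1)(a+b)=d\,v(I)$. Hence at most $d\,v(P)$ edges of $T$ avoid $V(I)\sm V(P)$. The number of such edges is exactly $v(P)-1+\sum_{v\in V(P)}\ell(v)$.
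\end{proof}

\section{General Graphs}\label{sec:general}
Theorem~\ref{thm:main} will follow quickly from the next bound.

\begin{proposition}\label{prop:upper}
Let $d$, $s$, and $T$ be as in Definition~\ref{def:tree}, and let $q\ge1$. If $H$ has maximum degree at most $s-1$, then $\ex(n,H,T^q)=O(n^{v(H)-e(H)/d})$.
\end{proposition}

Here is the idea. Let $p=n^{-1/d}$. If a graph has many more than $n^{v(H)}p^{e(H)}$ copies of $H$, then many sets of $j$ vertices have many more than $np^j$ common neighbors. Such sets can serve as the roots of $T$. This alone does not force $T^q$, since the edges which must form $I$ may have density well below $p$. We show that common neighborhoods can be too large only to the extent that edges are too sparse. An entropy computation then shows that the loss outweighs the gain when $d>\Delta+1$.

Subsection~\ref{sub:tools} states the tools and Subsection~\ref{sub:count} applies them. The proof of the main tool is postponed to Subsection~\ref{sub:embed}.

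\subsection{Key Tools}\label{sub:tools}
We use the following device to keep roots distinct.

\begin{definition}
A \textbf{$k$-conflict map} on $G$ assigns to each vertex $u$ a set $\kappa(u)\ni u$ of at most $k$ vertices. A list $u_1,\dots,u_t$ is \textbf{conflict-free} if $u_i\notin\kappa(u_j)$ for all $i\ne j$. In particular, the entries of such a list are distinct.
\end{definition}

\begin{definition}
Let $G'$ be a bipartite subgraph of $G$, and let $W$ be one of its two sides. An \textbf{$\ell$-fan} of $G'$ on side $W$ consists of \textbf{roots} $z_1,\dots,z_\ell\in V(G)$ and a set $C\sub W$ of common $G$-neighbors of the roots, such that all edges from $z_1$ to $C$ lie in $G'$. These edges form the \textbf{star} of the fan, whose \textbf{center} is $z_1$. The \textbf{width} of the fan is $|C|$. The fan is \textbf{conflict-free} if $z_1,\dots,z_\ell,a$ is conflict-free for every $a\in C$.
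\end{definition}

Our main tool says that a $T^q$-free graph cannot have wide fans everywhere.

\begin{theorem}\label{thm:embed}
For all $d$ as in Definition~\ref{def:tree}, $q\ge1$, and $\gamma>0$, there is a $K$ with the following property. Let $G$ be $T^q$-free, and let $G_0$ be a bipartite subgraph with non-empty sides $A$ and $B$. Suppose that in $G_0$ each vertex has at most $\pi|A|$ neighbors in $A$ and at most $\pi|B|$ neighbors in $B$, and that $e(G_0)\ge\gamma\pi|A||B|$. Let $0<\rho\le\pi$ and $\sigma_A,\sigma_B\in[\rho,1]$.

Then there are a subgraph $G'\sub G_0$ with at least $\pi|A||B|/K$ edges, a side $W\in\{A,B\}$, a number $\ell\in\{s-1,s\}$, and a $K$-conflict map, such that $G'$ has no conflict-free $\ell$-fan on side $W$ of width at least $K\sigma_W^{\ell+1-d}/\rho$.
\end{theorem}

The next lemma turns a bound on fans into a bound on the common neighborhoods of smaller sets. It combines a cleaning process like that of \cite{ES} with the K\H{o}v\'ari--S\'os--Tur\'an argument. For a collection $\Psi$, let $\deg_\Psi(x\mid z_1,\dots,z_i)$ be the largest number of values taken by $\phi(x)$ among the maps $\phi\in\Psi$ with prescribed values on $z_1,\dots,z_i$. For $i=0$ this is $|\Psi_x|$.

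\begin{lemma}\label{lem:interpolate}
For every graph $H$ and all $\ell,K\ge1$ there is a $C$ with the following property. Let $\Psi$ be a canonical collection of monomorphisms from $H$ to $G$. Let $z_1,\dots,z_j$ be distinct neighbors of $x\in V(H)$, where $1\le j\le\ell$, and let $\tau_i=\tau_0\sigma^i$ with $\tau_0,\sigma>0$. Let $i_0\in\{0,1\}$, and let $y=z_i$ for some $i\le i_0+1$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $\deg_\Psi(x\mid z_1,\dots,z_{i_0})\le K\tau_{i_0}$, and
\item for some $K$-conflict map, $\Psi_{xy}$ has no conflict-free $\ell$-fan on side $\Psi_x$ of width at least $K\tau_\ell$.
\end{enumerate}
Then some $\Psi'\sub\Psi$ satisfies
\[\deg_{\Psi'}(x\mid z_1,\dots,z_j)\le C\tau_j\qquad\text{and}\qquad|\Psi\sm\Psi'|\le C\sum_{u\in V(H)}\mon(H-u,G).\]
\end{lemma}
\begin{proof}
Put $C_1=2\ell^2K$. First discard the maps whose image is not conflict-free. There are at most $Kv(H)\sum_u\mon(H-u,G)$ of these. Then apply the following two operations to the remaining maps for as long as possible.
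\begin{itemize}
\item If the maps with some given values on $z_1,\dots,z_j$ take fewer than $C_1\tau_j$ values on $x$, move all of them to $\Psi'$.
\item If fewer than $C_1$ maps have some given restriction to a graph $H-u$, discard them.
\end{itemize}
Each tuple and each restriction is used at most once. It therefore suffices to show that the collection $\Psi^*$ left at the end is empty.

Suppose it is not. Let $i\ge i_0$ be least such that every tuple of values on $z_1,\dots,z_i$ occurring in $\Psi^*$ occurs with at least $C_1\tau_i$ values on $x$. Then $i\le j$, and $i>i_0$ by (a). So we may fix values on $z_1,\dots,z_{i-1}$ for which the set $A'$ of values on $x$ satisfies $0<|A'|<C_1\tau_{i-1}$.

The pairs $(\phi(x),\phi(z_i))$, over all $\phi\in\Psi^*$ with these fixed values, form a bipartite graph with sides $A'$ and $B'$. In this graph the vertices of $B'$ have degree at least $C_1\tau_i$, and those of $A'$ have degree at least $C_1$. Let $h=\ell-i+1$. For each $a\in A'$, at least half of the lists of $h$ neighbors of $a$ are conflict-free, since $h^2K/C_1\le1/2$. By convexity and averaging, some conflict-free list in $(B')^h$ has at least
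\[\frac12|A'|\left(\frac{C_1\tau_i}{|A'|}\right)^h\ge\frac12C_1\tau_i\sigma^{h-1}\ge K\tau_\ell\]
common neighbors in this graph.

This list and the $i-1$ fixed values are the roots of an $\ell$-fan. We take an image of $y$ as its center, which is possible because $y\in\{z_1,\dots,z_i\}$. The fan is conflict-free, because any one entry of the list, any one common neighbor, and all the fixed values lie in the image of a single map of $\Psi^*$. This contradicts (b).
\end{proof}

\subsection{Proof of the Main Result}\label{sub:count}
\begin{proof}[Proof of Proposition~\ref{prop:upper}, assuming Theorem~\ref{thm:embed}]
Let $G$ be a $T^q$-free graph on $n$ vertices with $n$ large, and put $p=n^{-1/d}$. We prove $\mon(H,G)=O(n^{v(H)}p^{e(H)})$ by induction on $v(H)$. The bound is trivial for $K_1$ and is preserved by disjoint unions, so we assume that $H$ is connected and has an edge. Let $\Phi^0$ be a largest canonical collection, and write $|\Phi^0|=Mn^{v(H)}p^{e(H)}$. We assume $M\ge1$ and must show that $M=O(1)$.

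\medskip\noindent\textbf{Regularization.} We begin with a step in the spirit of Erd\H{o}s and Simonovits~\cite{ESi}. Let $\eta>0$ be small in terms of $d$ and $H$. Implicit constants may depend on $d,q,H$, and $\eta$. Let $\mathcal S$ be the set of vertices and edges of $H$, and choose a non-empty $\Phi\sub\Phi^0$ maximizing $|\Phi|/\prod_{S\in\mathcal S}|\Phi_S|^\eta$. Then
\begin{equation}\label{eq:spread}
\frac{|\Psi|}{|\Phi|}\le\left(\frac{|\Psi_S|}{|\Phi_S|}\right)^\eta\qquad\text{for all }\Psi\sub\Phi\text{ and }S\in\mathcal S.
\end{equation}
Also $|\Phi|\ge|\Phi^0|n^{-\eta(v(H)+2e(H))}$. Since $np^{s-1}\ge1/p$, induction gives $\mon(H-u,G)=O(p|\Phi^0|)$ for each $u$. As $\eta$ is small, it follows that
\begin{equation}\label{eq:free}
\sum_{u\in V(H)}\mon(H-u,G)=o(|\Phi|).
\end{equation}

For vertices $x$ and edges $xy$ of $H$, define
\[n_x=|\Phi_x|,\qquad \xi_x=\log\frac n{n_x},\qquad \pi_{xy}=\frac{|\Phi_{xy}|}{n_xn_y},\qquad\mu_{xy}=\max\left\{0,\log\frac p{\pi_{xy}}\right\}.\]
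At most $n_y/L$ vertices of $\Phi_y$ have degree greater than $L\pi_{xy}n_x$ in $\Phi_{xy}$. Delete all maps using such a vertex, for every ordered edge $(x,y)$. If the constant $L\ge1$ is large, then by \eqref{eq:spread} the remaining collection $\Psi$ has size at least $|\Phi|/2$.

\medskip\noindent\textbf{Bounding common neighborhoods.} Put $w=\log(1/p)$, so that $\log n=dw$.

\begin{claim}\label{cl:head}
After passing to a subcollection of $\Psi$ of size $\Omega(|\Phi|)$, the following holds. Every set $S\sub V(H)$ spanning an edge contains a vertex $u$, with $j\ge1$ neighbors $z_1,\dots,z_j$ in $S$, such that
\begin{equation}\label{eq:head}
\log\frac{n_u}{\deg_\Psi(u\mid z_1,\dots,z_j)}\ge jw-\frac{j\xi_u}{d-1}+(1-2t)\mu+(1-t)(\nu-\mu)-O(1).
\end{equation}
Here $t=\frac{j-1}{d-2}$, $\mu$ is the least value of $\mu_e$ over the edges $e$ of $H[S]$, and $\nu=\max_i\mu_{uz_i}$.
\end{claim}
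\begin{proof}
The conclusion is inherited by non-empty subcollections, so we treat the sets $S$ one at a time. Let $xy$ be an edge of $H[S]$ with $\mu_{xy}=\mu$, and put $\rho=p2^{-\mu}=\min\{p,\pi_{xy}\}$. For each $u\in\{x,y\}$, with its own values of $j$, $t$, and $\nu$, we define $\sigma_u$ and the sequence $\tau_{u,i}=\sigma_u^{i+1-d}/\rho$ as follows.
\begin{itemize}
\item If $\nu=0$, then $\mu=0$. Choose $\sigma_u$ so that $\tau_{u,0}=n_u$, that is, $\log(1/\sigma_u)=w-\frac{\xi_u}{d-1}$. Set $i_0=0$, and let $z_1$ be the other end of $xy$.
\item If $\nu>0$, choose $\sigma_u$ so that $\tau_{u,1}=n_up2^{-\nu}$, that is, $\log(1/\sigma_u)=w-\frac{\xi_u+\nu+\mu}{d-2}$. Set $i_0=1$. Order the neighbors so that $\mu_{uz_1}=\nu$ and the other end of $xy$ is $z_1$ or $z_2$. Note that $\tau_{u,1}=\pi_{uz_1}n_u$.
\end{itemize}
In both cases $\sigma_u\ge p\ge\rho$ and $\deg_\Psi(u\mid z_1,\dots,z_{i_0})\le L\tau_{u,i_0}$. The quantity $\log(n_u/\tau_{u,j})$ equals $jw-\frac{j\xi_u}{d-1}$ in the first case and $jw+\nu-t(\xi_u+\nu+\mu)$ in the second. Since $t\le\frac j{d-1}$, it is enough to arrange that
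\begin{equation}\label{eq:goal}
\deg_\Psi(u\mid z_1,\dots,z_j)=O(\tau_{u,j})\qquad\text{for some }u\in\{x,y\}.
\end{equation}
This already holds if some $\sigma_u>1$, since then $\tau_{u,j}\ge\tau_{u,i_0}$. So assume $\sigma_x,\sigma_y\le1$.

Let $G_0$ consist of the edges of $\Psi_{xy}$ which are used by at least $|\Psi|/(2|\Phi_{xy}|)$ maps of $\Psi$. These edges account for at least half of $\Psi$, so $e(G_0)=\Omega(|\Phi_{xy}|)$ by \eqref{eq:spread}. Apply Theorem~\ref{thm:embed} with sides $\Phi_x,\Phi_y$ and with $\pi=L\pi_{xy}$. We obtain $K=O(1)$, a $K$-conflict map, $u\in\{x,y\}$, $\ell\in\{s-1,s\}$, and a subgraph $G'\sub G_0$ with $\Omega(|\Phi_{xy}|)$ edges which has no conflict-free $\ell$-fan on side $\Phi_u$ of width at least $K\tau_{u,\ell}$.

By the definition of $G_0$, there are $\Omega(|\Phi|)$ maps in $\Psi$ sending $xy$ into $G'$. Since $j\le s-1\le\ell$, Lemma~\ref{lem:interpolate} applies to these maps with the constant $\max\{K,L\}$. It gives \eqref{eq:goal}, and by \eqref{eq:free} it removes only $o(|\Phi|)$ maps.
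\end{proof}

\noindent\textbf{Entropy.} Choose $\phi\in\Psi$ uniformly at random, and let $\Ent(S)$ be the Shannon entropy of $\phi|_S$. At most $2^{-k}n_x$ values of $\phi(x)$ have probability at least $2^k/n_x$, and by \eqref{eq:spread} their total probability is $O(2^{-k\eta})$. Summing over $k\ge0$ gives $\Ent(x)=\log n_x-O(1)$. Consequently, the right side of \eqref{eq:head} is also a lower bound for $\Ent(u)+\Ent(S\sm\{u\})-\Ent(S)$.

Write $e(S)$ and $\deg_S$ for the number of edges and the degrees in $H[S]$, and define
\[\Gamma(S)=\sum_{x\in S}\Ent(x)-\Ent(S)-w\,e(S)+\sum_{x\in S}\frac{\deg_S(x)}{d-1}\,\xi_x,\qquad g(S)=\frac{d(|S|-1)-2e(S)}{d-2}.\]
Put $c=\theta/(d-2)$. We have $2e(S)\le|S|\min\{|S|-1,s-1\}\le s(|S|-1)$, so $g(S)\ge c$ whenever $|S|\ge2$. We also have $1-t\ge c$ in Claim~\ref{cl:head}, because $j\le s-1$.

\begin{claim}\label{cl:entropy}
Suppose that $H[S]$ is connected and that $0\le\mu_0\le\mu_e$ for all of its edges $e$. Then
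\[\Gamma(S)\ge g(S)\mu_0+c\max_{e\in E(H[S])}(\mu_e-\mu_0)-O(1),\]
where an empty maximum is $0$.
\end{claim}
\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being trivial. If $H[S]$ has a cut vertex, then it is the union of two smaller connected graphs $H[S_1]$ and $H[S_2]$ sharing one vertex. We have $g(S)=g(S_1)+g(S_2)$, and submodularity of entropy gives $\Gamma(S)\ge\Gamma(S_1)+\Gamma(S_2)$. The claim follows in this case.

Otherwise take $u,t,\mu,\nu$ from Claim~\ref{cl:head}, and let $S'=S\sm\{u\}$. Then $H[S']$ is connected, $g(S)=g(S')+1-2t$, and
\[\Gamma(S)\ge\Gamma(S')+(1-2t)\mu+c(\nu-\mu)-O(1).\]
Applying induction to $S'$ with $\mu$ in place of $\mu_0$, we get
\[\Gamma(S)\ge g(S)\mu+c\max_{e\in E(H[S])}(\mu_e-\mu)-O(1).\]
Since $g(S)\ge c$, the right side does not increase when $\mu$ is replaced by $\mu_0\le\mu$.
\end{proof}

Let $\xi=\sum_x\xi_x$ and $\mu^*=\max_e\mu_e$. We have $\Ent(V(H))=\log|\Phi|-O(1)$. Hence Claim~\ref{cl:entropy}, with $S=V(H)$ and $\mu_0=0$, gives
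\[\log\frac{|\Phi|}{n^{v(H)}p^{e(H)}}\le-\frac{\theta}{d-1}\,\xi-c\mu^*+O(1).\]

It remains to return to $\Phi^0$. For each edge $xy$ we have $|\Phi^0_{xy}|=O(Mn^2p)$, by definition if $H=K_2$ and by induction otherwise. We also have $|\Phi_{xy}|\ge n^2p\,2^{-\mu_{xy}-\xi_x-\xi_y}$. The choice of $\Phi$ now gives
\[\log\frac{|\Phi^0|}{|\Phi|}\le\eta\sum_{S\in\mathcal S}\log\frac{|\Phi^0_S|}{|\Phi_S|}\le\eta\big(s\xi+e(H)\mu^*+e(H)\log M\big)+O(1).\]
Add the last two displays. For small $\eta$ the terms in $\xi$ and $\mu^*$ are non-positive and $\eta e(H)\le1/2$. Thus $\log M\le\frac12\log M+O(1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The exponent $v(H)$ is obtained by forbidding $K_{v(H)+1}$. Every other rational in the interval has the form $v(H)-e(H)/d$ with $d\ge\Delta+1$ rational. If $d$ is not an integer, then $d>2$ and $\Delta\le\lfloor d\rfloor-1$. In this case $F=T_d^q$ works for large $q$, by Theorem~\ref{thm:lower}, Lemma~\ref{lem:tree}, and Proposition~\ref{prop:upper}.

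If $d$ is an integer, we forbid $K_{d,q}$, as in~\cite{JLY}. This is a power of the star $K_{1,d}$ rooted at its $d$ leaves, so Theorem~\ref{thm:lower} gives the lower bound. For the upper bound, let $G$ be $K_{d,q}$-free and put $p=n^{-1/d}$. Apply Lemma~\ref{lem:interpolate} to a largest canonical collection, a non-isolated vertex $x$, and all of its neighbors, with $\ell=d$, $K=q$, $i_0=0$, and $\tau_i=np^i$. This gives
\[\mon(H,G)=O\Big(np^{\deg(x)}\mon(H-x,G)+\sum_u\mon(H-u,G)\Big).\]
Since $np^{\deg(u)}\ge1$ for all $u$, the bound $O(n^{v(H)}p^{e(H)})$ follows by induction on $v(H)$, edgeless graphs being trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:embed}}\label{sub:embed}
\noindent\textbf{Proof idea.} Suppose that wide fans are everywhere. Counting then gives many copies of $T$ with the same roots, but these copies may differ only on a proper subtree $U$ of $I$. Treating such a flexible part as a resource is an idea familiar from the work of Conlon, Janzer, and Lee~\cite{CJL}.

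We build powers of the components of $I-U$ by induction and join them through many copies of $U$. To do so, we hold one copy of $U$ fixed and reuse its vertices as \emph{roots} of the neighboring components. This fails only if two components are attached to the same vertex of $U$. In that case many sets of $s+1$ vertices have many common neighbors, and $T$ was designed so that this yields $T^q$ directly.

Giving each unrooted vertex its own roots was suggested by~\cite{Leaf}, which determines the order of the ordinary Tur\'an number of large powers of balanced trees whose unrooted vertices each have at least two root neighbors. That result covers Proposition~\ref{prop:upper} for $H=K_2$ and $d>3$. We do not use it, since here $G_0$ may be far too sparse to force $T^q$ on its own.

\medskip\noindent\textbf{Setup.} Suppose that the theorem fails for some $d,q,\gamma$, so that there is a counterexample for every $K$. Write $m=\pi|A||B|$ and $\omega(W,\ell)=\sigma_W^{\ell+1-d}/\rho$. A counterexample has the following property.
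\begin{itemize}
\item[$(*)$] For each $K$-conflict map, each side $W$, and each $\ell\in\{s-1,s\}$, every subgraph of $G_0$ with at least $m/K$ edges has a conflict-free $\ell$-fan on side $W$ of width at least $K\omega(W,\ell)$.
\end{itemize}
Note that $\omega(W,\ell)\ge\sigma_W/\rho\ge1$. Let $D(u)=\pi|B|$ for $u\in A$ and $D(u)=\pi|A|$ for $u\in B$, so that $D(u)$ bounds the degree of $u$ in $G_0$. Once $K\ge1/\gamma$, property $(*)$ applies to $G_0$ itself, and so $D(u)\ge K$ for all $u$. By symmetry we assume $\sigma_A\ge\sigma_B$.

A \textbf{placed tree} is a tree $J$ in which each vertex $v$ is assigned a side $W(v)\in\{A,B\}$, with adjacent vertices on different sides. Homomorphisms from $J$ to subgraphs of $G_0$ are always required to respect sides. Put $\Lambda(J)=\pi^{e(J)}\prod_v|W(v)|$. We use two elementary facts.
\begin{enumerate}[label=(H\arabic*)]
\item There are at most $\Lambda(J)$ homomorphisms from $J$ to $G_0$. Each homomorphism of a subtree $J'$ extends to at most $\Lambda(J)/\Lambda(J')$ of them.
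\item If $J$ has an edge, then a subgraph of $G_0$ with at least $\beta m$ edges admits at least $(\beta/4)^{e(J)}\Lambda(J)$ homomorphisms from $J$.
\end{enumerate}
For (H1), embed one vertex at a time. For (H2), first delete vertices $u$ of degree less than $\beta D(u)/4$ for as long as possible, which leaves at least $\beta m/2$ edges, and then embed greedily starting from an edge.

A \textbf{labeled tree} is a placed tree in which each vertex $v$ also has a number $\ell(v)\in\{s-1,s\}$. We regard $I$ and its subtrees as labeled trees by placing $X$ on side $A$ and $Y$ on side $B$.

\begin{definition}
Let $P$ be a labeled tree and let $G'\sub G_0$. A \textbf{$P$-bundle} of width $k$ in $G'$ consists of monomorphisms $\psi_1,\dots,\psi_k$ from $P$ to $G$ with pairwise disjoint images, together with, for each $v\in V(P)$, an $\ell(v)$-fan of $G'$ on side $W(v)$ whose set $C$ is $\{\psi_1(v),\dots,\psi_k(v)\}$. The star of this fan is the \textbf{$v$-star} of the bundle. The bundle is \textbf{conflict-free} if the list of all roots of all its fans is conflict-free.

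We call $P$ \textbf{available} if, for every $k$, the following holds in all counterexamples with $K$ sufficiently large: for each $k$-conflict map, every subgraph of $G_0$ with at least $m/k$ edges has a conflict-free $P$-bundle of width $k$.
\end{definition}

It suffices to show that $I$ is available. Indeed, $G_0$ then has an $I$-bundle of width at least $q+v(T)$ whose roots are distinct. Dropping the maps whose image contains a root leaves a copy of $T^q$ in $G$, a contradiction.

By $(*)$, every labeled tree with one vertex is available. So let $P$ be a subtree of $I$ with at least two vertices, all of whose proper subtrees are available. We show that $P$ is available. Call a labeled tree \textbf{known} if it has one vertex or is a proper subtree of $P$.

Fix $k$, which we may assume is at least $q+v(T)$. Fix also a $k$-conflict map $\kappa$ and a subgraph $G'\sub G_0$ with at least $m/k$ edges. We choose constants in the following order. First $c>0$ is small in terms of $k$ and $T$. Then $\delta$ and $1/Q$ are small in terms of $c$, $k$, and $T$. Finally $K$ is large.

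\begin{claim}\label{cl:pack}
The following collections exist.
\begin{enumerate}[label=(\alph*)]
\item For each side $W$ and each $\ell\in\{s-1,s\}$, a collection of conflict-free $\ell$-fans of $G'$ on side $W$, of width at least $K\omega(W,\ell)$, whose stars are edge-disjoint and cover all but $\delta m$ edges of $G'$. For all $a\in W$ and $u\in V(G)$, at most $2\delta D(a)$ of these fans have $a\in C$ and have $u$ as a root.
\item For each known tree $P'$ and each $v\in V(P')$, a collection of conflict-free $P'$-bundles of width $Q$ in $G'$, whose $v$-stars are edge-disjoint and cover all but $\delta m$ edges of $G'$. For all $z\in A\cup B$ and $u\ne z$, the $v$-stars centered at $z$ of the bundles having $u$ as a root contain at most $2\delta D(z)$ edges in total.
\end{enumerate}
\end{claim}
\begin{proof}
In both parts we choose greedily inside the graph of uncovered edges, for as long as it has more than $\delta m$ edges.

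For (a), before each step add to $\kappa(a)$ every vertex which is a root of at least $\delta D(a)$ of the chosen fans with $a\in C$. At most $D(a)$ chosen fans have $a\in C$, so at most $s/\delta$ vertices are added. Thus $(*)$ supplies a fan which is conflict-free for the enlarged map. The counts in (a) never exceed $\delta D(a)+1\le2\delta D(a)$.

For (b), before each step add to $\kappa(z)$ every $u$ for which the count in (b) has reached $\delta D(z)$. At most $v(T)/\delta$ vertices are added. Thus the availability of $P'$ supplies a bundle which is conflict-free for the enlarged map, and we trim it to width $Q$. The counts never exceed $\delta D(z)+Q\le2\delta D(z)$.
\end{proof}

We fix these collections. From now on, conflicts refer to the original map $\kappa$.

\medskip\noindent\textbf{Gluing.} A \textbf{frame} is a placed tree $J$ on at most $2v(T)$ vertices, obtained from a non-empty tree $U$ by attaching new leaves to vertices of $U$. Each new leaf $v$, with neighbor $u\in V(U)$, has one of the two types below. Under a homomorphism $\phi:J\to G'$ it \textbf{selects} an object, provided that the edge $\phi(u)\phi(v)$ is covered by the relevant collection.
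\begin{itemize}
\item A \textbf{fan leaf} comes with a number $\ell\in\{s-1,s\}$. It selects the $\ell$-fan on side $W(u)$ whose star contains $\phi(u)\phi(v)$. This fan has center $\phi(v)$, and $\phi(u)\in C$.
\item A \textbf{bundle leaf} is identified with a vertex $v$, on the same side, of a known tree $P'$. It selects the $P'$-bundle whose $v$-star contains $\phi(u)\phi(v)$, together with the map $\psi$ of this bundle for which $\psi(v)=\phi(v)$. The center of this star is $\phi(u)$, and we call this root the \textbf{anchor} of the bundle.
\end{itemize}
The \textbf{root list} of $\phi$ consists of all roots of all selected fans and bundles. If several bundle leaves are attached to the same vertex $u$, then their common anchor is listed only once.

\begin{claim}\label{cl:glue}
Let $J$ be a frame, and let $\mathcal X$ be a set of at least $c\Lambda(J)$ homomorphisms from $J$ to $G'$. Then there are $\phi_1,\dots,\phi_k\in\mathcal X$ which agree outside the bundle leaves and select the same fans and bundles, such that their common root list is conflict-free and all the maps $\psi$ they select have pairwise disjoint images. (If $J$ has no bundle leaves, then $\phi_1=\dots=\phi_k$.)
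\end{claim}
\begin{proof}
Implicit constants here depend only on $k$ and $T$. By (H1), some selection is undefined for only $O(\delta)\Lambda(J)$ homomorphisms.

We next bound the number of homomorphisms for which two given entries $z,z'$ of the root list satisfy $z\in\kappa(z')$. We may assume that the two entries do not come from the object selected by a single leaf, since those objects are conflict-free. The entry $z'$ is determined by the image of the edge $e'$ at some new leaf.

If $z$ is not an anchor, then it belongs to the object selected by a different leaf $v$, with neighbor $u$. Fix $\phi$ on $J-v$, which fixes $z'$. By Claim~\ref{cl:pack}, at most $2k\delta D(\phi(u))$ choices of $\phi(v)$ give $z\in\kappa(z')$. This accounts for $O(\delta)\Lambda(J)$ homomorphisms.

Now let $z=\phi(u)$ be an anchor. If $u\in e'$, then there is no conflict, because $z$ lies in the set $C$ of the fan selected at $e'$ or is a root of the bundle selected there. If $u\notin e'$, embed $J$ one vertex at a time starting from $e'$. There are at most $k$ choices for $\phi(u)$ in $\kappa(z')$, in place of a degree bound which is at least $K$. This accounts for $O(1/K)\Lambda(J)$ homomorphisms.

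Hence at least $c\Lambda(J)/2$ members of $\mathcal X$ have a well-defined and conflict-free root list. Partition all homomorphisms with such a list into classes, according to their values outside the bundle leaves and the bundles they select. By (H1), in some class a proportion at least $c/2$ of the members lie in $\mathcal X$.

A uniformly random member of this class selects, independently at each bundle leaf, one of $Q$ maps with disjoint images. So with probability $1-O(1/Q)$ the selected images avoid each other and avoid any given set of $O(1)$ vertices. We can therefore choose $\phi_1,\dots,\phi_k$ one after another.
\end{proof}

\noindent\textbf{Finding a flexible subtree.} Let $P^+$ be the frame obtained from $P$ by attaching to each vertex $v$ a fan leaf $v^*$ with number $\ell(v)$. Let $G''$ consist of the edges covered by all four collections in Claim~\ref{cl:pack}(a), so that $e(G'')\ge m/(2k)$. A homomorphism $\phi:P^+\to G''$ selects a fan at each $v^*$, and we denote the set $C$ of this fan by $C_v$.

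Put $k'=k\,v(T)+1$. For a subtree $U$ of $P$, we call $\phi$ \textbf{$U$-flexible} if there are $k'$ monomorphisms $\chi:U\to G$ with pairwise disjoint images such that
\begin{itemize}
\item $\chi(u)\in C_u$ for all $u\in V(U)$, and
\item $\chi(u)\phi(v)\in E(G)$ for all edges $uv$ of $P$ with $u\in V(U)$ and $v\notin V(U)$.
\end{itemize}

\begin{claim}\label{cl:flexible}
For some subtree $U$ of $P$, at least $c_1\Lambda(P^+)$ homomorphisms are $U$-flexible, where $c_1>0$ depends only on $k$ and $T$.
\end{claim}
\begin{proof}
Write $\omega_v=\omega(W(v),\ell(v))$. Every vertex of $P$ on side $B$ has $\ell(v)+1-d=-\theta<0$. Since $\sigma_B\le\sigma_A$, it follows that $\omega_v\ge\sigma_A^{\ell(v)+1-d}/\rho$ for all $v\in V(P)$. By Lemma~\ref{lem:tree},
\[\prod_v\omega_v\ge\sigma_A\,\rho^{-v(P)}\ge\rho^{1-v(P)}\ge\pi^{1-v(P)}.\]
The stars in each collection are edge-disjoint, and $\Lambda(P^+)=\pi^{v(P)-1}m^{v(P)}$. So the number of ways to select a fan at every $v^*$ is at most $\prod_vm/(K\omega_v)\le\Lambda(P^+)/K$.

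By (H2) there are at least $(8k)^{-2v(P)}\Lambda(P^+)$ homomorphisms from $P^+$ to $G''$. Only $O(\Lambda(P^+)/K)$ of them fail to be injective on $P$. A homomorphism is determined by its fans and its restriction to $P$. By Lemma~\ref{lem:sunflower}, for each choice of fans, all but $O(1)$ of the injective restrictions lie in a $k'$-sunflower of restrictions with that same choice of fans. As $K$ is large, at least half of all the homomorphisms lie in such a sunflower.

If the sunflower of $\phi$ agrees on $R\subsetneq V(P)$, then $\phi$ is $U$-flexible for each component $U$ of $P-R$. The claim follows from the pigeonhole principle.
\end{proof}

We fix such a $U$ and distinguish two cases.

\medskip\noindent\textbf{Case 1: no vertex of $U$ has two neighbors in $P-U$.} Let $P_1,\dots,P_t$ be the components of $P-U$, where possibly $t=0$. Each $P_i$ is joined to $U$ by one edge $u_iv_i$, and the vertices $u_i\in V(U)$ are distinct. Let $J\sub P^+$ be the frame consisting of $U$, the fan leaves $u^*$ for $u\in V(U)$, and the vertices $v_i$ as bundle leaves for the trees $P_i$.

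Being $U$-flexible depends only on the restriction to $J$. By (H1), at least $c_1\Lambda(J)$ homomorphisms of $J$ are $U$-flexible. Apply Claim~\ref{cl:glue} to these to obtain $\phi_1,\dots,\phi_k$.

For each $\phi_j$ in turn, choose a map $\chi_j$ from the definition of flexibility whose image avoids all selected images and all earlier $\chi_{j'}$. This is possible because fewer than $k'$ vertices must be avoided. The map $\chi_j$ and the $t$ maps selected by $\phi_j$ combine to a monomorphism of $P$. These $k$ monomorphisms have disjoint images, and with the roots of the selected fans and bundles they form a $P$-bundle of width $k$ in $G'$. Since the $u_i$ are distinct, no root was omitted from the root list. So this bundle is conflict-free, as required.

\medskip\noindent\textbf{Case 2: some $u\in V(U)$ has two neighbors in $P-U$.} We show that $G$ contains $T^q$, so that this case cannot occur. Note that $\ell(u)=s-1$. Let $W=W(u)$, and let $D$ be the common value of $D(a)$ for $a\in W$.

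Call a triple $(z,b,b')$ of $G''$-neighbors of $a\in W$ \textbf{heavy at $a$} if there are at least $k'$ vertices of $G$ adjacent to $b$, to $b'$, and to all roots of the $(s-1)$-fan on side $W$ whose star contains $az$. By Claim~\ref{cl:flexible} and (H1), there are at least $c_1|W|D^3$ pairs consisting of a vertex $a$ and a triple heavy at $a$. So at least $c_1|W|/2$ vertices $a$ have at least $c_1D^3/2$ heavy triples.

For such an $a$, join $b$ to $b'$ if $(z,b,b')$ is heavy at $a$ for at least $c_1D/4$ vertices $z$. This is a symmetric relation on at most $D$ vertices which contains at least $c_1D^2/4$ ordered pairs. Viewed as a graph, possibly with loops, it has a non-empty subgraph of minimum degree at least $c_1D/8$. It therefore admits at least $(c_1D/8)^{v(T_0)}$ homomorphisms from the tree $T_0$ of Definition~\ref{def:tree}.

Let $J$ be the star with center $u$ and leaf set $V(T_0)\cup X$. Let $\mathcal X$ be the set of homomorphisms $\phi:J\to G''$ such that $(\phi(x),\phi(y),\phi(y'))$ is heavy at $\phi(u)$ whenever $x\in X$ subdivides the edge $yy'$ of $T_0$. By the previous paragraph,
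\[|\mathcal X|\ge\frac{c_1|W|}2\left(\frac{c_1D}8\right)^{v(T_0)}\left(\frac{c_1D}4\right)^{|X|}\ge c\Lambda(J).\]
Make each $y\in Y$ a bundle leaf, for a one-vertex tree with $\ell(y)=s$. Make all other leaves fan leaves with number $s-1$. Claim~\ref{cl:glue} now gives $\phi_1,\dots,\phi_k\in\mathcal X$.

We embed the roots of $T$ as follows.
\begin{itemize}
\item A root of $T_0$ goes to its image under $\phi_1$, which is the center of the fan it selects.
\item The $s-1$ leaves added at $x\in X$ go to the roots of the fan selected by $x$.
\item The $s-1$ leaves added at $y\in Y$ go to the roots of the bundle selected by $y$, other than its anchor.
\end{itemize}
These images are distinct, since the root list is conflict-free. The vertices $\phi_j(y)$ with $j\le k$ and $y\in Y$ are also distinct from one another. As $k\ge q+v(T)$, there are $q$ indices $j$ for which no $\phi_j(y)$ is the image of a root. For each of these indices, embed $Y$ by $\phi_j$.

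In each of the $q$ copies, every $x\in X$ now has all $s+1$ of its neighbors embedded. By heaviness, their images have at least $k'>v(T^q)$ common neighbors. So we can embed all copies of $X$ greedily, and we obtain $T^q$.

\medskip
Thus Case 1 holds, and $P$ is available. By induction $I$ is available, which completes the proof of Theorem~\ref{thm:embed}.\qed

\section{Triangle-Free Graphs}\label{sec:trianglefree}
When $H$ has no triangles, the two ends of an edge have disjoint neighborhoods. This permits a shorter argument with a different forbidden graph. We use the solution of the rational exponents conjecture in the following form.

\begin{theorem}[{\cite[Section 2]{CJ}}]\label{thm:REC}
For every rational $d'\ge1$ there is a connected bipartite rooted graph $F_0$ of density $d'$, with at least one root, such that $\ex(n,F_0^q)=O(n^{2-1/d'})$ for every fixed $q$.
\end{theorem}

Fix a rational $d\ge1$. Put $h=\lfloor d\rfloor-1$ and $d'=d-h$, and take $F_0$ from Theorem~\ref{thm:REC}. Form $F_1$ by adding $h$ new roots joined to all of one side of $F_0$, and $h$ further new roots joined to all of the other side. Then $F_1$ has density $d$. The next lemma is an unbalanced form of the Erd\H{o}s--Simonovits reduction theorem~\cite{ESi}.

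\begin{lemma}\label{lem:reduction}
Let $G$ be an $F_1^q$-free graph on $n$ vertices, and put $p=n^{-1/d}$. Let $A,B,Z,Z'$ be disjoint vertex sets with $|Z|=i\le h$ and $|Z'|=j\le h$, such that $Z$ is complete to $A$ and $Z'$ is complete to $B$. Then $e(A,B)=O_{d,q}(\Sigma)$, where
\[\Sigma=p|A||B|+np^{j+1}|A|+np^{i+1}|B|.\]
\end{lemma}
\begin{proof}
We assume that $A$ and $B$ are non-empty and use downward induction on $i+j$. Suppose first that $i=j=h$, and say $|A|\le|B|$. As $F_0^q$ is connected, any copy of it between $A$ and $B$ would extend to $F_1^q$. Splitting $B$ into sets of size at most $|A|$ therefore gives $e(A,B)=O(|B||A|^{1-1/d'})$. By comparing $|A|$ with $p^{-d'}$, we see that
\[|A|^{1-1/d'}\le p|A|+p^{1-d'}=p|A|+np^{h+1},\]
which settles this case.

Otherwise we may assume by symmetry that $i<h$. Write $f=e(A,B)$. For each $u\in B$, apply induction to the sets $N(u)\cap A$, $B\sm\{u\}$, $Z\cup\{u\}$, and $Z'$. Summing over $u$ and using convexity, we get
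\[\frac{f^2}{|A|}-f\le\sum_{u\in B}e(N(u)\cap A,B\sm\{u\})=O\big(p|B|f+np^{j+1}f+np^{i+2}|B|^2\big).\]
Since $np^{j+1}\ge1$, this gives $f^2=O(f\Sigma+\Sigma^2)$. Hence $f=O(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trianglefree}]
The exponent $v(H)$ is covered by Theorem~\ref{thm:main}, so consider $v(H)-e(H)/d$ with $d\ge\Delta$ rational. By Theorem~\ref{thm:lower}, it suffices to prove that $\mon(H,G)=O(n^{v(H)}p^{e(H)})$ for all $G$ as in Lemma~\ref{lem:reduction} and all triangle-free $H$ of maximum degree at most $h+1$. We use induction on $v(H)+e(H)$, edgeless graphs being trivial.

Let $xy$ be an edge of $H$, and let $\Phi$ be a largest canonical collection. For each restriction $\psi$ of a map in $\Phi$ to $H-x-y$, let $A_\psi$ and $B_\psi$ be the sets of values which its extensions in $\Phi$ take on $x$ and on $y$. Then $|\Phi|\le\sum_\psi e(A_\psi,B_\psi)$. Because $H$ is triangle-free, the sets $Z=\psi(N(x)\sm\{y\})$ and $Z'=\psi(N(y)\sm\{x\})$ are disjoint. Applying Lemma~\ref{lem:reduction} and summing over $\psi$ gives
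\[|\Phi|=O\big(p\,\mon(H-xy,G)+np^{\deg(y)}\mon(H-y,G)+np^{\deg(x)}\mon(H-x,G)\big).\]
By induction, each of the three terms is $O(n^{v(H)}p^{e(H)})$.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}
For graphs containing triangles, Theorem~\ref{thm:main} stops just short of the interval in \cite[Conjecture 6.3]{ES}. Our argument for integer $d$ also works when $d=\Delta$, so what is missing is the range $\Delta<d<\Delta+1$.

\begin{question}
Is $v(H)-e(H)/d$ singly realizable for every graph $H$ of maximum degree $\Delta$ and every rational $d\in(\Delta,\Delta+1)$?
\end{question}

The first case we cannot handle is $H=K_3$ with exponents in $(3/2,2)$. Our proof uses $d>\Delta+1$ in two places. Lemma~\ref{lem:interpolate} requires $j\le\ell$, and $\ell$ may equal $\lfloor d\rfloor-1$. Also, the quantity $g(S)$ in Claim~\ref{cl:entropy} is negative for a clique on $\Delta+1$ vertices as soon as $d<\Delta+1$.

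English and Spiro also asked about the larger interval $[\alpha(H),v(H)]$, where $\alpha(H)$ is the independence number \cite[Question 6.2]{ES}. We do not know whether a single forbidden graph suffices throughout this interval, even for cliques.

\begin{question}
Is every rational in $[1,t]$ singly realizable for $K_t$ when $t\ge3$?
\end{question}

\end{document}
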